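\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[linkcolor=blue,citecolor=blue,colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\S{\mathscr S}
\def\D{\mathcal D}
\def\NN{\mathcal N}
\def\less{\lesssim}
\def\eps{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[A sharp operator calculus]{A Sharp Operator Calculus for Hyper-Singular, Fractional, and Order-Zero Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

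\begin{abstract}
Let $T$ be a singular integral operator of order $\nu\in\R$. Chaffee, Hart, and Oliveira found sufficient conditions for $|\nabla|^{-s}T|\nabla|^t$ to be a singular integral operator, or a Calder\'on-Zygmund operator, of order $\nu+t-s$. We give necessary and sufficient conditions for each individual pair $(s,t)$ in an optimal range, and we find the optimal smoothness of the new kernel. The required cancellation is vanishing on the polynomials up to an explicit degree, except at even integers, where only polyharmonic polynomials, or none, are involved. We show that the kernel estimates by themselves force the weak boundedness property exactly when $t-s$ is not an even integer. As an application, we characterize the pairs of Calder\'on-Zygmund operators whose product is a Calder\'on-Zygmund operator, and we prove the corresponding result for operators of non-zero order.
\end{abstract}

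\maketitle

\section{Introduction}\label{Sect1}

The goal of this article is to determine when fractional differentiation and integration preserve the class of singular integral operators. We work with operators given off the diagonal by
$$Tf(x)=\int_{\R^n}K(x,y)f(y)\,dy,\qquad |K(x,y)|\less|x-y|^{-n-\nu}.$$
They are called hyper-singular, fractional, or order-zero according as $\nu>0$, $\nu<0$, or $\nu=0$. We write $T\in SIO_\nu(r)$ if $K$ satisfies the matching smoothness estimates of order $r\ge0$, and $T\in SIO_\nu$ if it does so for some $r>0$. The subclass $CZO_\nu$ consists of the operators that also map $\dot W^{\nu,p}$ into $L^p$ for all $1<p<\infty$. For $s,t\in\R$, put
$$T_{s,t}=|\nabla|^{-s}T|\nabla|^t,\qquad\mu=\nu+t-s.$$

Chaffee, Hart, and Oliveira \cite{CHO} asked for which $T$, $s$, and $t$ the operator $T_{s,t}$ belongs to $SIO_\mu$ modulo polynomials. Their restricted operator calculus \cite[Theorems 4.2 and 4.3]{CHO} gives sufficient conditions. Suppose that $T\in SIO_\nu(M+\gamma)$ has the weak boundedness property $WBP_\nu$ and that $T^*(x^\alpha)=0$ for $|\alpha|\le L$, where $L$, $M$, and $\gamma$ are suitably related to $\nu$. They obtain $T_{s,t}\in SIO_\mu$ for $s>\nu$ and $t<\lfloor L-\nu\rfloor+\gamma$, and $T_{s,t}\in CZO_\mu$ when both $s-\nu$ and $t$ lie in $(0,\lfloor L-\nu\rfloor+\gamma)$; see Remark \ref{r:compare} for two further restrictions. Their converse \cite[Corollary 7.1]{CHO} assumes that $T\in CZO_\nu$ and that $T_{s,t}\in CZO_\mu$ for all of the latter pairs $(s,t)$.

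Calculi of this kind go back to the algebras of Calder\'on-Zygmund operators of Lemari\'e and Meyer, presented in \cite{MC}. In particular, a product $ST$ of two such operators is again one if $S1=T^*1=0$; see the discussion in \cite{BB}. Yeepo, Lewkeeratiyutkul, Khomrutai, and Schikorra \cite{YLKS} proved $T_{s,t}\in CZO_0$ for a family of nonlocal operators with measurable coefficients. Much more is known about the boundedness of $T$ on smoothness spaces, for which we refer to \cite{DJ,Le,T,Y,W} and to the more recent \cite{DWW,DGW,BHYY,HLYY,DP}. We know of no earlier characterization of the kernel estimates for $T_{s,t}$ or for $ST$.

Our first objective is such a characterization for $T_{s,t}$. Let $\mathcal P$ be the space of polynomials, and define
\begin{equation}\label{Ns}
\NN_s=\begin{cases}\mathcal P&\text{if }s\notin2\Z,\\
\{h\in\mathcal P:\Delta^{s/2}h=0\}&\text{if }s=2,4,6,\dots,\\
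\{0\}&\text{if }s=0,-2,-4,\dots.\end{cases}
\end{equation}
Let $T\in SIO_\nu(r)$ satisfy $WBP_\nu$, and suppose that
\begin{equation}\label{range}
\rho^*:=r-\max(t,-s,t-s)>0,\qquad\mu\notin\{-n,-n-1,\dots\}.
\end{equation}
Theorem \ref{t:main} says that $T_{s,t}\in SIO_\mu$ if and only if
\begin{equation}\label{moments}
\begin{aligned}
T^*h&=0\quad\text{for all }h\in\NN_s\text{ with }\deg h\le\nu+t,\\
Th&=0\quad\text{for all }h\in\NN_{-t}\text{ with }\deg h\le\nu-s.
\end{aligned}
\end{equation}
Thus the restriction $s>\nu$ is removed, the kernel of $T$ may be merely measurable, and the converse holds for a single pair $(s,t)$ without any Sobolev bound for $T$. For $\mu>-n$, the theorem also characterizes $T_{s,t}\in SIO_\mu(\rho)$ for each non-integer $\rho\le\rho^*$, the endpoint being excluded only if $\nu+r\in\N_0$.

Our second objective is to characterize $T_{s,t}\in CZO_\mu$. This is done in Theorem \ref{t:CZO}, under the additional restriction $\max(s-\nu,-s,-\nu)<r$. There nothing is assumed about $T$ beyond its kernel estimates.

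Our third objective is to account for the hypotheses. Theorem \ref{t:WBP} shows that, if $t-s\notin2\Z$, size estimates for the kernels of $T$ and $T_{s,t}$ already imply $WBP_\nu$. So in this case $T_{s,t}\in SIO_\mu$ is equivalent to $WBP_\nu$ together with \eqref{moments}. When $t-s\in2\Z$ the implication is false, and we describe only the weakly bounded $T$ for which $T_{s,t}\in SIO_\mu$. Theorem \ref{t:sharp} shows that neither $\rho^*$ nor the restriction in Theorem \ref{t:CZO} can be improved, for any $\nu$ and $r$, even if all moments of $T$ vanish.

The proofs rest on a criterion that reads the kernel estimates from the spatial decay of $T\psi$ for $\psi$ with vanishing moments. The underlying decomposition is the non-standard form of Beylkin, Coifman, and Rokhlin \cite{BCR}, which is close to the one used by David and Journ\'e \cite{DJ}; see also \cite{LY}. The criterion reduces the calculus to the behavior at infinity of the Riesz potential of one function.

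Among the applications, the main one concerns products in which neither factor is a convolution. Theorem \ref{t:product} gives a necessary and sufficient condition for $ST$ to be a singular integral operator. For classical Calder\'on-Zygmund operators, it shows that the condition $S1=T^*1=0$ is necessary as soon as the two kernels are non-degenerate at infinity, and it gives the exact replacement for that condition in general.

Section \ref{Sect2} sets up the notation, and Section \ref{Sect3} proves the decay criterion. The three objectives are carried out in Sections \ref{Sect4}, \ref{Sect5}, and \ref{Sect6}, and the applications are in Section \ref{Sect7}.

\section{Definitions, Notation, and Preliminary Results}\label{Sect2}

We write $\ip x=1+|x|$, and we freely use $\ip{x+z}^{-N}\le\ip x^{-N}\ip z^{|N|}$ for $N\in\R$. The Schwartz class $\S$ carries the norms $\|f\|_m=\max_{|\alpha|\le m}\sup_x\ip x^m|\partial^\alpha f(x)|$. Let $\S_L$ and $\D_L(\Omega)$ be the subspaces of $\S$ and of $\D(\Omega)=C_0^\infty(\Omega)$ with vanishing moments up to order $L$. Put $\S_\infty=\bigcap_L\S_L$, so that $\S_\infty'=\S'/\mathcal P$. Pairings are bilinear, $T^*$ is the transpose of $T$, and the spectrum of $f$ is the support of $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$.

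Let $\|f\|_{\dot W^{a,p}}=\||\nabla|^af\|_{L^p}$ and $\dot H^a=\dot W^{a,2}$, and let $H^a$ be the inhomogeneous version of $\dot H^a$. Boundedness from $\dot W^{a,p}$ into $\dot W^{b,p}$ means that $|\ip{Tf,g}|\less\|f\|_{\dot W^{a,p}}\|g\|_{\dot W^{-b,p'}}$ for $f,g\in\S_\infty$.

Fix a radial $\varphi\in\S$ such that $\widehat\varphi$ equals $1$ for $|\xi|\le1/2$, equals $0$ for $|\xi|\ge1$, and is strictly decreasing in $|\xi|$ in between. Put $\varphi_k=2^{kn}\varphi(2^k\cdot)$ and $\Psi=\varphi_1-\varphi$. Choose a radial $\widetilde\Psi\in\S$, with spectrum in $1/4\le|\xi|\le3$, whose Fourier transform is $1$ on $1/2\le|\xi|\le2$. Convolution with the dilates $\varphi_k$, $\Psi_k$, and $\widetilde\Psi_k$ is denoted by $P_k$, $Q_k$, and $\widetilde Q_k$. Fix also $\eta\in\D(B(0,2))$ equal to $1$ on $B(0,1)$, and a partition of unity $\chi^z=\chi(\cdot-z)$, where $\chi\in\D(B(0,1))$ and $z$ runs over a lattice $\Lambda$.

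We use three elementary facts, in which $m'$ depends on $m$.
\begin{itemize}
\item[(F1)] For $f\in\S$ and $k\ge0$, we have $\|Q_kf\|_m\less2^{-km}\|f\|_{m'}$, and $P_kf\to f$ in $\S$. If $f\in\S_m$, Taylor's formula gives $\|P_kf\|_m=O(2^k)$ as $k\to-\infty$. Since $f-P_kf\in\S_\infty$, the space $\S_\infty$ is $\|\cdot\|_m$-dense in $\S_m$.
\item[(F2)] Each $f\in\S$ equals $\sum_{z\in\Lambda}f^{(z)}(\cdot-z)$, with $f^{(z)}\in\D(B(0,1))$ and $\|f^{(z)}\|_m\less\ip z^{-m}\|f\|_{m'}$ for all $m$. If $f\in\S_L$, we may take $f^{(z)}\in\D_L(B(0,1))$. To see this, apply Taylor's formula to $\widehat f$ to write $f=\sum_{|\alpha|=L+1}\partial^\alpha F_\alpha$, with $F_\alpha\in\S$ depending continuously on $f$, and use the pieces $\sum_\alpha\partial^\alpha(\chi^zF_\alpha)$.
\item[(F3)] Given a ball $B$ and $L\in\N_0$, there are $\omega_\alpha\in\D(B)$ with $\int x^\beta\omega_\alpha=\delta_{\alpha\beta}$ for $|\alpha|,|\beta|\le L$. We call $f'=\sum_{|\alpha|\le L}(\int x^\alpha f)\,\omega_\alpha$ the \emph{moment copy} of $f$ in $B$. It satisfies $f-f'\in\S_L$.
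\end{itemize}
By (F1) and telescoping, every continuous $U:\S_\infty\to\S_\infty'$ satisfies
\begin{equation}\label{BCR}
\ip{Uf,g}=\sum_{k\in\Z}\ip{UQ_kf,P_{k+1}g}+\sum_{k\in\Z}\ip{U^*Q_kg,P_kf},\qquad f,g\in\S_\infty.
\end{equation}

\begin{definition}
A continuous operator $T:\S\to\S'$ belongs to $SIO_\nu(0)$ if there is a measurable $K$ with $|K(x,y)|\less|x-y|^{-n-\nu}$ such that $\ip{Tf,g}=\iint K(x,y)f(y)g(x)\,dy\,dx$ for $f,g\in\D(\R^n)$ with disjoint supports. Let $r=M+\gamma$, where $M\in\N_0$ and $0<\gamma\le1$. Then $T\in SIO_\nu(r)$ if in addition
\begin{align*}
|\partial^\alpha K(x,y)|&\less|x-y|^{-n-\nu-|\alpha|}&&\text{for }|\alpha|\le M,\\
|\partial^\alpha K((x,y)+h)-\partial^\alpha K(x,y)|&\less|h|^\gamma|x-y|^{-n-\nu-r}&&\text{for }|\alpha|=M,
\end{align*}
where $\alpha\in\N_0^{2n}$, $h\in\R^{2n}$, and $|h|<|x-y|/4$. We put $SIO_\nu=\bigcup_{r>0}SIO_\nu(r)$. The class $CZO_\nu$ consists of the $T\in SIO_\nu$ that are bounded from $\dot W^{\nu,p}$ into $L^p$ for all $1<p<\infty$. An operator defined only on $\S_\infty$, such as $T_{s,t}$, is said to belong to one of these classes if it agrees on $\S_\infty\times\S_\infty$ with a member of the class.
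\end{definition}

For $y\in\R^n$ and $\ell>0$, we rescale an operator of order $\nu$ by
$$\ip{T^{y,\ell}f,g}=\ell^{\nu-n}\Big\langle T\Big[f\Big(\frac{\cdot-y}\ell\Big)\Big],g\Big(\frac{\cdot-y}\ell\Big)\Big\rangle.$$
This preserves the constants in the kernel estimates, and a rescaling of a rescaling of $T$ is a rescaling of $T$.

\begin{lemma}\label{l:WBP}
Let $T\in SIO_\nu(0)$. Consider the statement that, for some $m$,
\begin{equation}\label{WBP}
|\ip{T^{y,\ell}f,g}|\less\|f\|_m\|g\|_m\qquad\text{for all }y\in\R^n,\ \ell>0,\ f,g\in X.
\end{equation}
Its validity is the same for $X=\D(B(0,1))$, $X=\S$, $X=\S_\infty$, and $X=\D_m(B(0,5))$.
\end{lemma}

\begin{proof}
Assume the first case. Replacing $\ell$ by $R\ell$ gives \eqref{WBP} on $\D(B(0,R))$, with a constant that grows polynomially in $R\ge1$. By (F2) we get the second case, which contains the third.

Assume the third case. Increase $m$ so that the form of $T$, and hence that of each $T^{y,\ell}$, is $\|\cdot\|_m$-continuous. Then the fourth case follows by the density in (F1).

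Finally, assume the fourth case. Given $f,g\in\D(B(0,1))$, let $f'$ and $g'$ be their moment copies of order $m$ in $B(3e_1,1)$ and $B(-3e_1,1)$. For each rescaling of $T$, write
$$\ip{Tf,g}=\ip{T(f-f'),g-g'}+\ip{Tf',g-g'}+\ip{Tf,g'}.$$
The first term is controlled by assumption, and the other two by the size of the kernel.
\end{proof}

We say that $T$ satisfies $WBP_\nu$ if these equivalent statements hold. For an operator defined only on $\S_\infty$, we use $X=\S_\infty$. Rescaling $T_{s,t}$ as an operator of order $\mu$, we have
\begin{equation}\label{covariance}
(T_{s,t})^{y,\ell}=(T^{y,\ell})_{s,t},\qquad(T_{s,t})^*=(T^*)_{-t,-s}.
\end{equation}
Since $|\nabla|^s$ is an automorphism of $\S_\infty$, the operator $T$ satisfies $WBP_\nu$ if and only if $T_{s,t}$ satisfies $WBP_\mu$. Also, an operator bounded from $\dot H^{a+\nu}$ into $\dot H^a$ satisfies $WBP_\nu$, because rescaling does not change its norm.

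\begin{remark}
These notions are those of \cite{CHO}. The weak boundedness property used there lies between the first and fourth cases of Lemma \ref{l:WBP}. The operators there are initially defined only on some $\S_L$, but they extend to $\S$ with the same kernel. Indeed, for $f,g\in\D(\R^n)$, take a moment copy $f'$ of $f$ in a ball away from the support of $g$, and set $\ip{Tf,g}=\ip{T(f-f'),g}+\iint K(x,y)f'(y)g(x)\,dy\,dx$. This does not depend on the choice of $f'$ and grows polynomially under translations of $f$ and $g$, so (F2) applies.
\end{remark}

\section{Single-Scale Kernel Estimates}\label{Sect3}

In this section, we show that for a weakly bounded operator the smoothness of the kernel is equivalent to a rate of decay at infinity. We begin with the easy direction.

\begin{lemma}\label{l:decay}
Let $T\in SIO_\nu(r)$ satisfy $WBP_\nu$, let $N=n+\nu+r$, and let $L\ge r$ be an integer. There is an $m$ such that, uniformly in $x$, $y$, and $\ell$,
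$$|\ip{T^{y,\ell}\psi,g(\cdot-x)}|\less\|\psi\|_m\|g\|_m\ip x^{-N},\qquad\psi\in\S_L,\ g\in\S.$$
\end{lemma}

\begin{proof}
By (F2), we may assume that $\psi\in\D_L(B(0,1))$ and $g\in\D(B(0,1))$. For $|x|\le8$, use \eqref{WBP}. For $|x|>8$, use the kernel representation, and subtract from the kernel its Taylor polynomial of degree less than $r$ at $0$ in the second variable. The remainder is $O(|x|^{-N})$.
\end{proof}

It follows that
\begin{equation}\label{extended}
|\ip{T^{y,\ell}\psi,g}|\less\|\psi\|_m\sum_{z\in\Lambda}\ip z^{-N}\|g\|_{C^m(B(z,1))}.
\end{equation}
The series $\sum_z\ip{T^{y,\ell}\psi,\chi^zg}$ defines the pairing for every smooth $g$ for which the right side is finite. For a polynomial $h$ of degree less than $\nu+r$, we put
$$\ip{T^*h,\psi}=\ip{T\psi,h}=\lim_{R\to\infty}\ip{T\psi,h\,\eta(\cdot/R)},$$
and we define $Th$ symmetrically. We write $T^*h=0$ if this functional vanishes on $\S_\infty$. That is, it is given by a polynomial, or equivalently it vanishes on some $\D_{L'}(\R^n)$, as in \cite{CHO}. Since $P_kh=h$, dominated convergence in \eqref{extended} gives
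\begin{equation}\label{momentformula}
\int_{\R^n}(P_kT\psi)\,h\,dx=\ip{T^*h,\psi},\qquad k\in\Z.
\end{equation}

\begin{definition}
An operator $U:\S_\infty\to\S_\infty'$ of order $\mu$ \emph{has decay} $E\in\R$ if, for each $\psi\in\S_\infty$, there is a constant $C_\psi$ such that every $P_0U^{y,\ell}\psi$ has a representative modulo polynomials that is bounded by $C_\psi\ip x^{-E}$.
\end{definition}

\begin{theorem}\label{t:criterion}
Let $U:\S_\infty\to\S_\infty'$ satisfy $WBP_\mu$, let $\rho>0$, and put $E=n+\mu+\rho$. If $U\in SIO_\mu(\rho)$, then $U$ and $U^*$ have decay $E$. The converse holds in each of the following cases:
\begin{enumerate}
\item $\mu>-n$ and $\rho\notin\Z$;
\item $\kappa:=-n-\mu>0$ and $\rho<\kappa-\lfloor\kappa\rfloor$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Lemmas \ref{l:WBP} and \ref{l:decay}. For the converse, we use the sampling formula
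$$Q_kf=\sum_{z\in2^{-k}\Z^n}Q_kf(z)\,\widetilde\Psi(2^k(\cdot-z)),$$
which converges in $\S_\infty$. By the decay of $U$, with $\psi=\widetilde\Psi(\cdot/2)$ and $\ell=2^{-k-1}$, the class $P_{k+1}U[\widetilde\Psi(2^k(\cdot-z))]$ has a representative $v_{k,z}$ bounded by $C2^{k\mu}\ip{2^k(x-z)}^{-E}$. Replace it by $P_{k+2}v_{k,z}$, which represents the same class. Then its derivatives of order $j$ satisfy the same bound multiplied by $C_j2^{kj}$.

The $k$-th term of the first sum in \eqref{BCR} is given by the kernel $\sum_zv_{k,z}(x)\Psi_k(z-y)$. We treat the second sum in the same way, using $U^*$. This gives smooth kernels $K_k$ such that
\begin{gather}
\ip{Uf,g}=\sum_{k\in\Z}\iint K_k(x,y)f(y)g(x)\,dy\,dx,\qquad f,g\in\S_\infty,\label{series}\\
|\partial^\alpha K_k(x,y)|\less2^{k(n+\mu+|\alpha|)}\ip{2^k(x-y)}^{-E},\qquad\alpha\in\N_0^{2n}.\label{Kk}
\end{gather}
Write $d=|x-y|$.

In case (1), the series \eqref{series} defines a continuous form on $\S\times\S$. Indeed, for $k<0$ we have $|K_k|\less2^{k(n+\mu)}$. For $k\ge0$, the $k$-th term is at most $C2^{Ck}(\|Q_kf\|_m\|g\|_m+\|f\|_m\|Q_kg\|_m)$ for a fixed $m$, and (F1) applies. For $|\alpha|<\rho$,
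$$\sum_k|\partial^\alpha K_k|\less\sum_{2^kd\le1}2^{k(n+\mu+|\alpha|)}+d^{-E}\sum_{2^kd>1}2^{k(|\alpha|-\rho)}\less d^{-n-\mu-|\alpha|}.$$
So the form has the kernel $K=\sum_kK_k$ off the diagonal. For $|\alpha|=\lfloor\rho\rfloor$ and $|h|<d/4$, the increment of $\partial^\alpha K$ is bounded by a constant times
\begin{equation}\label{holder}
d^{-E}\sum_k\min(1,2^k|h|)\,2^{k(|\alpha|-\rho)}\less|h|^{\rho-|\alpha|}d^{-E}.
\end{equation}
Thus $U\in SIO_\mu(\rho)$.

In case (2), let $K_k'(x,\cdot)$ be $K_k(x,\cdot)$ minus its Taylor polynomial of degree $\lfloor\kappa\rfloor$ at $x$. We have subtracted a polynomial in $y$, so \eqref{series} holds for $K_k'$. For $|\alpha|\le1$, the bound \eqref{Kk} and the inequality $\lfloor\kappa\rfloor<\kappa-\rho=-E$ give
$$|\partial^\alpha K_k'(x,y)|\less\begin{cases}d^{\kappa-|\alpha|}(2^kd)^{\lfloor\kappa\rfloor+1-\kappa}&\text{if }2^kd\le1,\\ 2^{k(|\alpha|-\rho)}d^{-E}&\text{if }2^kd>1.\end{cases}$$
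Hence $\sum_k|K_k'|\less d^\kappa$, and integration against $K=\sum_kK_k'$ defines an operator on $\S$ that agrees with $U$. The terms with $2^kd\le1$ contribute $O(|h|d^{\kappa-1})$ to the increment of $K$, and the others are summed as in \eqref{holder}. Again $U\in SIO_\mu(\rho)$.
\end{proof}

\section{A Sharp Restricted Operator Calculus}\label{Sect4}

In view of Theorem \ref{t:criterion}, we need to know how fast $|\nabla|^{-s}P_0w$ decays for a given function $w$. This is settled in Proposition \ref{p:riesz}, after two lemmas. Note that the space $\NN_s$ in \eqref{Ns} is invariant under translations and dilations, and so it contains the homogeneous parts of its elements.

\begin{lemma}\label{l:algebra}
Let $q$ be a homogeneous polynomial of degree $d$. Then $|\xi|^{-s}q(\xi)$ is a polynomial if and only if $q(\partial)h=0$ for every $h\in\NN_s$ that is homogeneous of degree $d$.
\end{lemma}

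\begin{proof}
If $s\in-2\N_0$, both statements are true. If $|\xi|^{-s}q$ is a non-zero polynomial, then it has degree $d-s$ and the parity of $q$, so $s\in2\Z$. Hence for $s\notin2\Z$ both statements mean that $q=0$. Finally, let $s=2j>0$. Under the non-degenerate pairing $(q,h)\mapsto q(\partial)h$ between homogeneous polynomials of equal degree, multiplication by $|\xi|^{2j}$ is the transpose of $\Delta^j$. So its range is the annihilator of the kernel of $\Delta^j$.
\end{proof}

\begin{lemma}\label{l:low}
Let $N\in\R$ with $N-n\notin\N_0$. Suppose that $|w(x)|\le\ip x^{-N}$ and that $\int wx^\alpha=0$ for $|\alpha|<N-n$. Then, uniformly for $0<\eps\le1$ and $\theta$ in a bounded subset of $\S$,
$$\Big|\int_{\R^n}\theta(\eps(x-z))w(z)\,dz\Big|\less\eps^{N-n}\ip{\eps x}^{-N}.$$
\end{lemma}

\begin{proof}
Put $W(z)=\eps^{-N}w(z/\eps)$, so that $|W(z)|\le(\eps+|z|)^{-N}$. We must show that $|\theta*W(x)|\less\ip x^{-N}$. Let $J$ consist of the terms of degree less than $N-n$ in the Taylor series of $z\mapsto\theta(x-z)$ at $0$. Then
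$$\theta*W(x)=\int_{|z|\le1}(\theta(x-z)-J(z))W(z)\,dz+\int_{|z|>1}\theta(x-z)W(z)\,dz-\int_{|z|>1}JW\,dz.$$
The Taylor remainder vanishes to an order greater than $N-n$, while $J$ has degree less than $N-n$. So the first and third integrals decrease rapidly in $x$, uniformly in $\eps$. The second is at most $C\,|\theta|*\ip\cdot^{-N}(x)\less\ip x^{-N}$.
\end{proof}

To detect slow decay, we test against functions $\theta$ with $\widehat\theta\in\D_m(\R^n\setminus\{0\})$ and $m\ge|E|$. Such a $\theta$ belongs to $\S_\infty$ and is $O(|x|^m)$ at the origin. Hence
\begin{equation}\label{test}
|v(x)|\less\ip x^{-E}\quad\Longrightarrow\quad|\ip{v,\theta(\eps\cdot)}|\less\eps^{E-n}\int\frac{|\theta(x)|\,dx}{(\eps+|x|)^E}\less\eps^{E-n},\quad0<\eps\le1.
\end{equation}

\begin{proposition}\label{p:riesz}
Let $s,N,E\in\R$ satisfy $-E\notin\N_0$ and $E\le N-\max(s,0)$, with strict inequality if $N-n\in\N_0$. Suppose that $|w(x)|\le\ip x^{-N}$. Then $|\nabla|^{-s}P_0w$ has a representative modulo polynomials that is bounded by $C\ip x^{-E}$ if and only if
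\begin{equation}\label{wmoments}
\int_{\R^n}wh\,dx=0\qquad\text{for all }h\in\NN_s\text{ with }\deg h<E-n+s.
\end{equation}
In that case, $C$ can be taken independent of $w$.
\end{proposition}

\begin{proof}
The case $s=0$ is trivial, so let $s\ne0$. Decreasing $N$ slightly if necessary, we may assume that $N-n\notin\N_0$.

We first record a summation principle. Let $A\ge E$ and $B\ge E$, with at least one inequality strict, and suppose that
\begin{equation}\label{AB}
|\partial^\beta v_j(x)|\less2^{j(A+|\beta|)}\ip{2^jx}^{-B}\qquad\text{for all }j\le0\text{ and }\beta\in\N_0^n.
\end{equation}
Let $J_j$ consist of the terms of degree less than $-E$ in the Taylor series of $v_j$ at $0$. We claim that $\sum_{j\le0}|v_j-J_j|\less\ip x^{-E}$. Put $u=2^j\ip x$. If $u<1$, then $|v_j-J_j|\less\ip x^{-E}u^{E+d_0}$, where $d_0$ is the least non-negative integer greater than $-E$. If $u\ge1$, then
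$$|v_j(x)|+|J_j(x)|\less\ip x^{-E}\Big(2^{j(A-E)}u^{-(B-E)}+\sum_{0\le d<-E}u^{E+d}\Big).$$
All of these bounds sum geometrically in $j$, which proves the claim.

For integers $0\le d<N-n$, put $q_d(\xi)=\sum_{|\alpha|=d}\frac{\xi^\alpha}{\alpha!}\int wx^\alpha$. Then $\int wh=q_d(\partial)h$ when $h$ is homogeneous of degree $d$. By Lemma \ref{l:algebra}, condition \eqref{wmoments} says that $|\xi|^{-s}q_d$ is a polynomial for every $d<E-n+s$; note that $E-n+s\le N-n$. The function $w_0=w-\sum_dq_d(-\partial)\varphi_1$ satisfies the hypotheses of Lemma \ref{l:low}, up to a constant factor.

Define $G_j$ by $\widehat G_j(\xi)=|\xi|^{-s}\widehat\varphi(\xi)\widehat\Psi(2^{-j}\xi)$. For $j\le0$, the functions $2^{j(s-n)}G_j(2^{-j}\cdot)$ form a bounded subset of $\S$, and on $\S_\infty'$ the operator $|\nabla|^{-s}P_0$ is the sum over $j\le0$ of the convolutions with $G_j$. By Lemma \ref{l:low}, the functions $G_j*w_0$ satisfy \eqref{AB} with $(A,B)=(N-s,N)$. The functions $G_j*q_d(-\partial)\varphi_1=q_d(-\partial)G_j$ satisfy it with $(A,B)=(n-s+d,E+1)$, and here $A\ge E$ if $d\ge E-n+s$. Therefore, modulo polynomials,
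$$|\nabla|^{-s}P_0w=v+O(\ip x^{-E}),\qquad v=\sum_{d<E-n+s}|\nabla|^{-s}q_d(-\partial)\varphi,$$
with a constant independent of $w$.

If \eqref{wmoments} holds, then $v$ lies in a fixed bounded subset of $\S$, and we are done. Conversely, suppose that $v$ has a representative that is $O(\ip x^{-E})$. For $\theta$ as in \eqref{test} and small $\eps$,
$$\ip{v,\theta(\eps\cdot)}=(2\pi)^{-n}\sum_{d<E-n+s}\eps^{d-s}\int|\xi|^{-s}q_d(i\xi)\widehat\theta(\xi)\,d\xi.$$
The exponents $d-s$ are distinct and less than $E-n$, so \eqref{test} forces each integral to vanish. Thus $|\xi|^{-s}q_d$, as a functional on $\D(\R^n\setminus\{0\})$, vanishes on the common kernel of the finitely many monomials of degree at most $m$. It is therefore a linear combination of them, and \eqref{wmoments} follows.
\end{proof}

\begin{theorem}\label{t:main}
Let $\nu,s,t\in\R$ and $r\ge0$, and let $T\in SIO_\nu(r)$ satisfy $WBP_\nu$. Put $\mu=\nu+t-s$, and assume \eqref{range}.
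\begin{enumerate}
\item $T_{s,t}\in SIO_\mu$ if and only if \eqref{moments} holds.
\item Let $\mu>-n$. Let $0<\rho\le\rho^*$ be a non-integer, with $\rho<\rho^*$ if $\nu+r\in\N_0$. Then $T_{s,t}\in SIO_\mu(\rho)$ if and only if
\begin{equation}\label{rhomoments}
\begin{aligned}
T^*h&=0\quad\text{for all }h\in\NN_s\text{ with }\deg h<\nu+t+\rho,\\
Th&=0\quad\text{for all }h\in\NN_{-t}\text{ with }\deg h<\nu-s+\rho.
\end{aligned}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (2). Put $N=n+\nu+r$ and $E=n+\mu+\rho$. The inequality $\rho\le\rho^*$ is equivalent to the pair of inequalities
$$E\le N-\max(s,0),\qquad E\le N-\max(-t,0).$$
In particular, the polynomials in \eqref{rhomoments} have degree less than $\nu+r$. For $\psi\in\S_\infty$, \eqref{covariance} gives
$$P_0(T_{s,t})^{y,\ell}\psi=|\nabla|^{-s}P_0w,\qquad w=P_1T^{y,\ell}|\nabla|^t\psi.$$
By Lemma \ref{l:decay}, $|w|\le C_\psi\ip x^{-N}$ uniformly in $y$ and $\ell$. By Proposition \ref{p:riesz} and \eqref{momentformula}, $T_{s,t}$ has decay $E$ if and only if
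$$\ip{(T^{y,\ell})^*h,|\nabla|^t\psi}=0$$
for all $y$, $\ell$, $\psi$, and all $h\in\NN_s$ of degree less than $E-n+s=\nu+t+\rho$. Since $|\nabla|^t\S_\infty=\S_\infty$ and $\NN_s$ is invariant under translations and dilations, this is the first line of \eqref{rhomoments}. In the same way, $(T_{s,t})^*=(T^*)_{-t,-s}$ has decay $E$ if and only if the second line holds. Now apply Theorem \ref{t:criterion}.

For (1), let $\rho>0$ be sufficiently small. Then $\rho<\rho^*$, $-E\notin\N_0$, one of the two cases of Theorem \ref{t:criterion} applies, and \eqref{rhomoments} coincides with \eqref{moments}. The argument above shows that $T_{s,t}\in SIO_\mu(\rho)$ is equivalent to \eqref{moments} for all such $\rho$.
\end{proof}

\section{Boundedness and the Calder\'on-Zygmund Property}\label{Sect5}

The operator $T_{s,t}$ maps $\dot W^{\mu,p}$ into $L^p$ exactly when $T$ maps $\dot W^{\nu-s,p}$ into $\dot W^{-s,p}$. To pass from $SIO_\mu$ to $CZO_\mu$, we therefore need a $T1$ theorem. For $\nu=s=0$, the next result is the theorem of David and Journ\'e \cite{DJ}, and many other cases are in \cite{Le,T,Y,W,CHO,DWW}. The method is the classical one. We include the proof because we need the full range of parameters.

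We use the Littlewood-Paley and Fefferman-Stein inequalities, together with the following standard facts; see \cite[Section 5]{FJ} and \cite{St}. For $b\in\S_\infty'$ and $\lambda\in\R$, we have $|\nabla|^\lambda b\in BMO$ modulo polynomials if and only if
\begin{equation}\label{carleson}
\sup_{y\in\R^n,\,j\in\Z}2^{jn}\int_{B(y,2^{-j})}\sum_{k\ge j}|2^{k\lambda}Q_kb|^2\,dx<\infty.
\end{equation}
In that case the functions $2^{k\lambda}Q_kb$ are uniformly bounded. Moreover, Carleson's lemma and vector-valued Calder\'on-Zygmund theory give
\begin{equation}\label{para}
\Big\|\Big(\sum_k|2^{k\lambda}Q_kb\cdot P_kf|^2\Big)^{1/2}\Big\|_{L^p}\less\|f\|_{L^p},\qquad1<p<\infty.
\end{equation}

\begin{theorem}\label{t:sobolev}
Let $T\in SIO_\nu(r)$, where $r\ge0$, and suppose that
\begin{equation}\label{range2}
\max(s-\nu,-s,-\nu)<r.
\end{equation}
Then $T$ is bounded from $\dot W^{\nu-s,p}$ into $\dot W^{-s,p}$ for all $1<p<\infty$ if and only if it satisfies $WBP_\nu$ and
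\begin{align}
T^*(x^\alpha)&=0\ \text{ for }|\alpha|<s,&|\nabla|^{s-\nu}T^*(x^\alpha)&\in BMO\ \text{ for }|\alpha|=s,\label{B1}\\
T(x^\alpha)&=0\ \text{ for }|\alpha|<\nu-s,&|\nabla|^{-s}T(x^\alpha)&\in BMO\ \text{ for }|\alpha|=\nu-s.\label{B2}
\end{align}
\end{theorem}

\begin{proof}
Replacing $(T,s)$ by $(T^*,\nu-s)$ preserves \eqref{range2} and the boundedness, and it exchanges \eqref{B1} with \eqref{B2}. Put $N=n+\nu+r$, so that $N>n+\max(s,0)$.

Assume $WBP_\nu$, \eqref{B1}, and \eqref{B2}. We estimate the first sum in \eqref{BCR}; the second is handled symmetrically. The first sum equals $\sum_k2^{k\nu}\int\widetilde Q_kf\cdot\Theta_kg$, where $\Theta_k=2^{-k\nu}Q_kT^*P_{k+1}$. So it suffices to prove that
\begin{equation}\label{square}
\Big\|\Big(\sum_k|2^{ks}\Theta_kg|^2\Big)^{1/2}\Big\|_{L^p}\less\|g\|_{\dot W^{s,p}},\qquad1<p<\infty.
\end{equation}
Define
$$\Theta_k'g=\Theta_kg-\sum_{|\alpha|=s}\frac{2^{-k\nu}}{\alpha!}\,Q_kT^*(x^\alpha)\cdot P_k\partial^\alpha g,$$
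where the sum is empty unless $s\in\N_0$. By \eqref{para}, the difference $\Theta_k-\Theta_k'$ satisfies \eqref{square}. By Lemma \ref{l:decay} and the uniform bound on $2^{k(s-\nu)}Q_kT^*(x^\alpha)$, the kernel of $\Theta_k'$ is $O(2^{kn}\ip{2^k(x-y)}^{-N})$. By \eqref{momentformula} and \eqref{B1}, $\Theta_k'$ annihilates the polynomials of degree at most $s$. Also, $\Theta_k'Q_j=0$ for $j\ge k+2$.

We claim that, for some $s'>s$,
$$|\Theta_k'Q_jg|\less2^{(j-k)s'}\mathcal M(Q_jg),\qquad j\le k+1,$$
where $\mathcal M$ is the Hardy-Littlewood maximal operator. If $s<0$, the kernel bound gives this with $s'=0$. It also settles $j=k+1$ in every case. If $s\ge0$ and $j\le k$, choose $s<s'<\min(\lfloor s\rfloor+1,\nu+r)$. Lemma \ref{l:low}, with $n+s'$ in place of $N$ and $\eps=2^{j-k}$, bounds the kernel of $\Theta_k'\widetilde Q_j$ by $C2^{(j-k)s'}2^{jn}\ip{2^j(x-y)}^{-n-s'}$. Since $Q_j=\widetilde Q_jQ_j$, the claim follows. Consequently
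$$2^{ks}|\Theta_k'g|\less\sum_{j\le k+1}2^{(j-k)(s'-s)}\mathcal M(2^{js}Q_jg),$$
and the Fefferman-Stein inequality completes the proof of \eqref{square}.

Conversely, assume the boundedness. Then $WBP_\nu$ holds, and it remains to prove \eqref{B1} when $s\ge0$. Let $\psi\in\S_\infty$ and $g\in\S$. Since $P_0T\psi\in L^1$, we have $\ip{T\psi,P_jg}\to0$ as $j\to-\infty$. Applying the hypothesis to $g-P_jg\in\S_\infty$ therefore gives
\begin{equation}\label{allg}
|\ip{T\psi,g}|\less\|\psi\|_{\dot W^{\nu-s,p'}}\|g\|_{\dot W^{s,p}}.
\end{equation}
For $g=x^\alpha\eta(x/R)$, the right side is $O(R^{|\alpha|-s+n/p})$. Taking $p$ large, we get $T^*(x^\alpha)=0$ for $|\alpha|<s$.

Now let $|\alpha|=s$. Since the lower moments vanish, rescaling reduces \eqref{carleson}, for $b=T^*(x^\alpha)$ and $\lambda=s-\nu$, to a uniform estimate on the ball $B(0,1)$. Write $x^\alpha=g+G$ with $g=x^\alpha\eta(x/4)$. By \eqref{allg} with $p=2$, we have $\sum_k\|2^{k(s-\nu)}Q_kT^*g\|_{L^2}^2\less1$. For $|y|<1$ and $k\ge0$, \eqref{extended} gives
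$$|Q_kT^*G(y)|=2^{k\nu}|\ip{T^{y,2^{-k}}\Psi,G(y+2^{-k}\cdot)}|\less2^{k\nu}\sum_{z\in\Lambda,\ |z|\ge2^k}|z|^{-N}(2^{-k}|z|)^s\less2^{-kr}.$$
Since $s-\nu<r$, this proves \eqref{carleson}.
\end{proof}

Theorems \ref{t:main} and \ref{t:sobolev} together give the Calder\'on-Zygmund form of the calculus.

\begin{theorem}\label{t:CZO}
Let $T\in SIO_\nu(r)$, where $r\ge0$, and let $s,t\in\R$ satisfy \eqref{range} and \eqref{range2}. Then $T_{s,t}\in CZO_\mu$ if and only if $T$ satisfies $WBP_\nu$, \eqref{moments}, \eqref{B1}, and \eqref{B2}.
\end{theorem}

\begin{remark}\label{r:compare}
In \cite[Theorem 4.3]{CHO}, one has $r=M+\gamma$, $t<r$, and \eqref{range2}, as well as $s>\nu$ and $\max(s,\nu+t)<L+1$. So the hypothesis $T^*(x^\alpha)=0$ for $|\alpha|\le L$ implies \eqref{moments}, \eqref{B1}, and \eqref{B2}. Theorem \ref{t:CZO} thus contains that result, provided that $t-s<r$ and $\mu\notin-n-\N_0$. These two provisos do not appear in the statements of the arXiv version of \cite{CHO}, whose Theorem 4.2 requires only $t-s<n+r$. However, the summation lemma used in the proof there needs $t-s<r$ and $\mu>-n$. Theorem \ref{t:sharp} and Remark \ref{r:log} show that neither proviso can be dropped.
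\end{remark}

\section{Necessity of Weak Boundedness and of the Parameter Ranges}\label{Sect6}

The kernel of $T$ carries no information about the diagonal. Composition with a nonlocal operator moves some of that information off the diagonal, and we now show that it moves enough to force weak boundedness. The first step of the proof is in the spirit of Meyer's commutation lemma \cite{Me}.

\begin{theorem}\label{t:WBP}
Let $\nu,s,t\in\R$ with $t-s\notin2\Z$. If $T\in SIO_\nu(0)$ and $T_{s,t}\in SIO_\mu(0)$, then $T$ satisfies $WBP_\nu$. This implication is false whenever $t-s\in2\Z$.
\end{theorem}

\begin{proof}
If $t-s\in2\Z$, take $T=\Delta^k$ with $k$ large. Both $T$ and $T_{s,t}$ are differential operators, so they have kernel $0$, but $WBP_\nu$ fails.

Let $t-s\notin2\Z$, and let $V\in SIO_\mu(0)$ agree with $T_{s,t}$ on $\S_\infty\times\S_\infty$. Choose $m\ge\max(\nu,\mu)$ such that the Schwartz kernels of $T$ and $V$ are $\|\cdot\|_m$-continuous on $\S(\R^{2n})$. Each rescaling has the same property. Below, $T$ and $V$ stand for $T^{y,\ell}$ and $V^{y,\ell}$, and a distribution is called \emph{controlled} if it remains in an equicontinuous set as $y$ and $\ell$ vary.

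Let $\mathcal K$ be the Schwartz kernel of $T$. If the derivatives of $\Phi\in\S(\R^{2n})$ of order at most $m$ vanish on the diagonal, then $\|\eta((x-x')/\eps)\Phi(x,x')\|_m=O(\eps)$, and $K\Phi$ is integrable. Hence $\ip{\mathcal K,\Phi}=\iint K\Phi$. For arbitrary $\Phi$, this applies to
$$\Phi^\flat(x,x')=\Phi(x,x')-\eta(x-x')\sum_{|\alpha|\le m}\frac{(\partial_{x'}^\alpha\Phi)(x,x)}{\alpha!}(x'-x)^\alpha.$$
The functional $\Phi\mapsto\iint K\Phi^\flat$ is controlled, since it involves only the size estimate for $K$. The same reasoning applies to $V$. Therefore
\begin{equation}\label{structure}
T=G+\sum_{|\alpha|\le m}c_\alpha\partial^\alpha,\qquad V=G'+\sum_{|\alpha|\le m}c_\alpha'\partial^\alpha,
\end{equation}
where $G$ and $G'$ have controlled Schwartz kernels and $c_\alpha,c_\alpha'\in\S'(\R^n)$.

Now conjugate by the Fourier transform, and denote the input frequency by $\xi$ and the output frequency by $\xi+\omega$. The kernel of $c\,\partial^\alpha$ becomes $(2\pi)^{-n}\widehat c(\omega)(i\xi)^\alpha$. On the set $\Omega=\{(\omega,\xi):\xi\ne0,\ \xi+\omega\ne0\}$, the kernel of $V$ is $|\xi+\omega|^{-s}|\xi|^t$ times that of $T$. So
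$$\sum_{|\alpha|\le m}\widehat{c_\alpha}(\omega)\,|\xi+\omega|^{-s}|\xi|^t(i\xi)^\alpha-\sum_{|\alpha|\le m}\widehat{c_\alpha'}(\omega)\,(i\xi)^\alpha$$
is controlled in $\D'(\Omega)$. Write this finite sum as $\sum_ju_j(\omega)a_j(\omega,\xi)$, where the $u_j$ enumerate the $\widehat{c_\alpha}$ and $\widehat{c_\alpha'}$.

Since $t-s\notin2\Z$, Lemma \ref{l:algebra} shows that $|\xi|^{t-s}q$ is not a polynomial for any polynomial $q\ne0$. Hence the functions $a_j(0,\cdot)$ are linearly independent on $\R^n\setminus\{0\}$. Choose $\zeta_k\in\D(\R^n\setminus\{0\})$ with $\int a_j(0,\xi)\zeta_k(\xi)\,d\xi=\delta_{jk}$. The matrix $A_{jk}(\omega)=\int a_j(\omega,\xi)\zeta_k(\xi)\,d\xi$ does not depend on $y$ or $\ell$, and it is smooth and invertible on some ball $|\omega|<\eps_0$. The distributions $\sum_ju_jA_{jk}$ are controlled on this ball, and hence so is each $u_j$.

By \eqref{structure}, there is therefore an $m_1$ such that
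$$|\ip{T^{y,\ell}f,g}|\less\|f\|_{m_1}\|g\|_{m_1},$$
uniformly in $y$ and $\ell$, whenever $f$ and $g$ have spectra in $B(0,\eps_0/4)$. Replacing $\ell$ by $\eps_02^{-k-4}\ell$, we get the same bound, with an extra factor $2^{Ck}$, for spectra in $B(0,2^{k+2})$ and $k\ge0$. Finally, for $f,g\in\S$,
$$\ip{Tf,g}=\ip{TP_0f,P_0g}+\sum_{k\ge0}\big(\ip{TQ_kf,P_{k+1}g}+\ip{TP_kf,Q_kg}\big).$$
The rapid decay of $Q_kf$ and $Q_kg$ in (F1) absorbs the factors $2^{Ck}$, and \eqref{WBP} follows.
\end{proof}

Next we show that no amount of cancellation enlarges the ranges in Theorems \ref{t:main} and \ref{t:CZO}. The operator $T_2$ below is a low-frequency variant of the usual lacunary examples of pseudodifferential operators of type $1,1$; see \cite[Chapter VII]{St}.

\begin{theorem}\label{t:sharp}
For every $\nu\in\R$ and $r\ge0$, there are three operators in $SIO_\nu(r)$ that satisfy $WBP_\nu$ and $Th=T^*h=0$ for all $h\in\mathcal P$ with $\deg h<\nu+r$, and that have the following properties for all $s,t\in\R$ and $\rho>0$.
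\begin{enumerate}
\item If $T_{s,t}\in SIO_\mu(\rho)$ for all three, then $\rho\le r-\max(t,-s,t-s)$.
\item If all three are bounded from $\dot H^{\nu-s}$ into $\dot H^{-s}$, then \eqref{range2} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N=n+\nu+r$ and $B=B(e_1,1/10)$, and fix an integer $m>|N|+|n+\nu|$. Take $\phi,\phi'\in\S$ with spectra in $B(0,1/10)$ such that $\phi\ge0$, $\phi\ne0$, and the derivatives of $H=\phi*\ip\cdot^{-N}-\phi'$ of order at most $m$ vanish at $0$. Take $\theta$ with $\widehat\theta\in\D_m(B)$ and $\widehat\theta(e_1)\ne0$. Our operators are $T_1$, $T_2$, and $T_2^*$, where $T_1$ and $T_2$ are given by integration against
$$K_1(x,y)=e^{i(x_1-y_1)}H(x-y),\qquad K_2(x,y)=\sum_{k\le0}2^{kN}\theta(2^k(x-y))\,e^{-i(1-2^k)y_1}.$$

For $k\le0$, each derivative of $z\mapsto\theta(2^kz)$ is $O(\min(u^m,u^{-m}))$, where $u=2^k\ip z$. So the series converges absolutely, every derivative of $K_1$ and $K_2$ is $O(\ip{x-y}^{-N})$, and the derivatives of order at most $m$ vanish on the diagonal. This gives the estimates of $SIO_\nu(r)$, both for $|x-y|\ge1$ and for $|x-y|\le1$. It also gives \eqref{WBP} on $\D(B(0,1))$ for $\ell\le1$. Away from the origin,
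\begin{equation}\label{T2}
\widehat{T_2f}(\xi)=\sum_{k\le0}2^{k(\nu+r)}\,\widehat\theta(2^{-k}\xi)\,\widehat f(\xi+(1-2^k)e_1),
\end{equation}
and the terms have disjoint supports. Both $T_1f$ and each term of $T_2f$ depend only on the restriction of $\widehat f$ to $B$. Hence $T_j=T_j\widetilde Q_0$. As $\widetilde Q_0[f(\cdot/\ell)]$ tends to $0$ in $\S$ faster than any power of $1/\ell$, we get \eqref{WBP} for $\ell>1$. In either variable, $K_1$ and each term of $K_2$ have spectrum away from the origin. So all the absolutely convergent moments vanish.

For (1), put $E=n+\mu+\rho$. Choose $\psi\in\S_\infty$ with $\widehat\psi=|\xi|^{s-t}$ on $B$. Then $\widetilde Q_0(T_1)_{s,t}\psi=e^{ix_1}H$. If $(T_1)_{s,t}\in SIO_\mu(\rho)$, Lemma \ref{l:decay} gives $|H|\less\ip x^{-E}$. Since $|H|$ is comparable to $\ip x^{-N}$ at infinity, we get $E\le N$, that is, $\rho\le r-(t-s)$.

Next choose $\psi$ with $\widehat\psi=|\xi|^{-t}$ on $B$. By \eqref{T2},
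$$(T_2)_{s,t}\psi=\sum_{k\le0}2^{k(N-s)}(|\nabla|^{-s}\theta)(2^k\cdot).$$
As $|\xi|^{-s}\widehat\theta$ is not a polynomial on $B$, there is a $\theta'$ with spectrum in $-B$ that is admissible in \eqref{test} and has $c=\ip{|\nabla|^{-s}\theta,\theta'}\ne0$. For $k\le-2$,
$$\ip{P_0(T_2)_{s,t}\psi,\theta'(2^k\cdot)}=c\,2^{k(N-s-n)}.$$
So decay $E$ forces $E\le N-s$, that is, $\rho\le r-t$. By \eqref{covariance}, the operator $T_2^*$ forces $\rho\le r+s$.

For (2), boundedness of $T_1$ means that $\widehat H\in L^\infty$. Testing against Gaussians then shows that the non-negative function $\phi*\ip\cdot^{-N}$ is integrable, so $-\nu<r$. Next, let $f=e^{ix_1}\phi(\eps x)$. By \eqref{T2},
$$\liminf_{\eps\to0}\frac{\|T_2f\|_{\dot H^{-s}}^2}{\|f\|_{\dot H^{\nu-s}}^2}\ge|\widehat\theta(e_1)|^2\sum_{k\le0}2^{2k(\nu+r-s)}.$$
So boundedness of $T_2$ forces $s-\nu<r$. By duality, boundedness of $T_2^*$ forces $-s<r$.
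\end{proof}

\begin{remark}\label{r:log}
The values $\mu=-n-\kappa$, $\kappa\in\N_0$, are excluded in \eqref{range} because of logarithms. Let $\nu>-n$ and $F=x_1^\kappa\log|x|$. Away from $0$, the symbol $|\xi|^{s-t}\widehat F$ is smooth and homogeneous of degree $\nu$. So it defines a weakly bounded $T$ that lies in every $SIO_\nu(r)$ and whose moments all vanish, and $T_{s,t}$ is convolution with $F$. Suppose that $T_{s,t}$ agreed with some $V\in SIO_\mu$. The operators $V^{y,1}$ are equicontinuous by Lemma \ref{l:WBP}. A weak limit of their averages over large balls is translation invariant, so it is convolution with $F+h$ for some $h\in\mathcal P$. Then $|F+h|\less|x|^\kappa$, which is impossible.
\end{remark}

\section{Applications}\label{Sect7}

\subsection{Equivalent Conditions without A Priori Bounds}

Away from the even integers, our results take a simple form. In particular, boundedness can follow from kernel estimates alone.

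\begin{corollary}
Let $T\in SIO_\nu(r)$, where $r\ge0$. Assume \eqref{range}, and assume that none of $s$, $t$, and $t-s$ is an even integer. Then the following are equivalent.
\begin{enumerate}
\item $T_{s,t}\in SIO_\mu$.
\item $T$ satisfies $WBP_\nu$, $T^*(x^\alpha)=0$ for $|\alpha|\le\nu+t$, and $T(x^\alpha)=0$ for $|\alpha|\le\nu-s$.
\end{enumerate}
If $\mu\ge0$, they are also equivalent to $T_{s,t}\in CZO_\mu$.
\end{corollary}

\begin{proof}
The equivalence follows from Theorems \ref{t:main} and \ref{t:WBP}. If $\mu\ge0$, then $s\le\nu+t$. So \eqref{range} implies \eqref{range2}, and (2) implies \eqref{B1} and \eqref{B2}. Now apply Theorem \ref{t:CZO}.
\end{proof}

\subsection{Operators with Measurable Coefficients}

For $0<\nu<2$ and $A\in L^\infty(\R^{2n})$, let
$$\ip{Tf,g}=\iint A(x,y)\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{n+\nu}}\,dy\,dx.$$
Then $T=T^*\in SIO_\nu(0)$ satisfies $WBP_\nu$, and $T1=0$ by dominated convergence. Let $s_1\ge s_2>0$ with $s_1+s_2=\nu$, and put $U=|\nabla|^{-s_1}T|\nabla|^{-s_2}$. If $s_1<1$, Theorem \ref{t:CZO} gives $U\in CZO_0$, which is the main theorem of \cite{YLKS}. Theorem \ref{t:main} adds that the kernel has every H\"older exponent less than $\min(s_2,1-s_1)$. If $s_1\ge1$, then $U\in CZO_0$ if and only if $T(x_j)=0$ for $1\le j\le n$.

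Second order operators with a bounded measurable coefficient matrix $A$ satisfy $WBP_2$ and belong to $SIO_2(r)$ for all $r$. Take $T=\operatorname{div}A\nabla$, $s=1$, and $t=-1$, and let $R_j$ denote the Riesz transforms. We find that $\sum_{j,k}R_jA_{jk}R_k$ is a Calder\'on-Zygmund operator if and only if all rows and columns of $A$ are divergence free. Now take $T=\sum_{j,k}A_{jk}\partial_j\partial_k$ with $A$ symmetric, $s=0$, and $t=-2$. Then \eqref{moments} involves only the harmonic polynomials of degree at most $2$. It says that $T\Delta^{-1}\in SIO_0$ if and only if the trace-free part of $A$ is constant, while $T(|x|^2)=2\operatorname{tr}A$ is unrestricted.

\subsection{Products of Singular Integrals}

The algebras in \cite[Section 7.6]{CHO} consist of operators with infinitely smooth kernels, all of whose moments vanish. Here we find the exact condition for a given pair of operators with finitely smooth kernels $K_S$ and $K_T$. We assume that the two factors can be composed on some Sobolev space. Write $\psi_{y,\ell}=\ell^{-n}\psi((\cdot-y)/\ell)$.

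\begin{theorem}\label{t:product}
Let $S\in SIO_\sigma(r)$ and $T\in SIO_\nu(r)$, where $\sigma$, $\nu$, and $\sigma+\nu$ are greater than $-n$. Suppose that $T:\dot H^{\tau+\nu}\to\dot H^\tau$ and $S:\dot H^\tau\to\dot H^{\tau-\sigma}$ are bounded, and that $r>\max(|\sigma|,|\nu|,|\tau|)$. Let $0<\rho<r-\max(\sigma,\nu,0)$ be a non-integer.

For $x\ne y$, let $J^S_{x,y}$ consist of the terms of degree less than $\nu+\rho$ in the Taylor expansion of $K_S(x,\cdot)$ at $y$. Let $J^T_{x,y}$ consist of the terms of degree less than $\sigma+\rho$ in that of $K_T(\cdot,x)$ at $y$. Then $ST\in SIO_{\sigma+\nu}(\rho)$ if and only if, for every $\psi\in\S_\infty$,
\begin{equation}\label{productcondition}
|\ip{T^*J^S_{x,y},\psi_{y,\ell}}|+|\ip{SJ^T_{x,y},\psi_{y,\ell}}|\le\frac{C_\psi\,\ell^\rho}{|x-y|^{n+\sigma+\nu+\rho}}\qquad\text{for }0<\ell\le|x-y|.
\end{equation}
\end{theorem}

\begin{proof}
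Put $N=n+\nu+r$ and $E=n+\sigma+\nu+\rho$. The operators $S$, $T$, and $ST$ are weakly bounded, and $(ST)^{y,\ell}=S^{y,\ell}T^{y,\ell}$. The pair $(T^*,S^*)$ satisfies the hypotheses with $-\tau$ in place of $\tau$. By Theorem \ref{t:criterion}, it suffices to show that $ST$ has decay $E$ if and only if the first term in \eqref{productcondition} obeys the stated bound. We drop the superscripts $y,\ell$; all estimates will be uniform in them.

We first claim that, for $g\in\D(B(0,1))$, $\psi\in\S_\infty$, $f\in\S$, and $z\in\R^n$,
\begin{equation}\label{local}
\begin{aligned}
|\ip{T\psi,g(\cdot-z)}|&\less\ip z^{-N}\|\psi\|_m\|g\|_{H^{-\tau}},\\
|\ip{S^*f,g(\cdot-z)}|&\less\ip z^{-n-\sigma}\|f\|_m\|g\|_{H^\tau}.
\end{aligned}
\end{equation}
By (F2), we may take $\psi\in\D_L(B(0,1))$, with $L$ large, and $f\in\D(B(0,1))$. Let $|z|>8$. On $B(z,2)$, both the supremum of $T\psi$ and its H\"older seminorm of order $r$ are $O(|z|^{-N})$, and hence so is its $C^r$ norm. Likewise, the $C^r$ norm of $S^*f$ there is $O(|z|^{-n-\sigma})$. This suffices, because compactly supported $C^r$ functions belong to $H^{|\tau|}$.

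For $|z|\le8$, put $G=g(\cdot-z)$. Let $G'$ and $f'$ be moment copies of $G$ and $f$, of high order, in $B(0,1)$ and $B(20e_1,1)$. Then
$$\ip{S^*f,G}=\ip{S^*f,G'}+\ip{S^*f',G-G'}+\ip{S^*(f-f'),G-G'}.$$
Since $\|G'\|_m\less\|g\|_{H^\tau}$, the first term is bounded by \eqref{WBP} and the second by the kernel argument above. The Sobolev bound for $S^*$ applies to the third term by (F1). Here $\|G-G'\|_{\dot H^\tau}\less\|g\|_{H^\tau}$, because $G-G'$ has bounded support and vanishing moments. The same argument works for $T$, and \eqref{local} follows.

Fix $\psi\in\S_\infty$, and take $\widetilde\chi\in\D(B(0,1))$ equal to $1$ near the support of $\chi$. Put $\widetilde\chi^z=\widetilde\chi(\cdot-z)$ and $u_z=\chi^zT\psi$, so that $\|u_z\|_{H^\tau}\less\ip z^{-N}$. Since $N>n$, the formula
$$\ip{F,f}=\sum_{z\in\Lambda}\ip{u_z,\widetilde\chi^zS^*f}$$
defines some $F\in\S'$. If $f\in\S_\infty$, then $S^*f\in H^{-\tau}$, by the first estimate in \eqref{local} applied to $S^*$. So $\ip{F,f}=(2\pi)^{-n}\int\widehat{T\psi}(\xi)\widehat{S^*f}(-\xi)\,d\xi=\ip{ST\psi,f}$. Thus $F$ represents $ST\psi$. We claim that
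\begin{equation}\label{expansion}
|P_0F(x)-\ip{T^*J^S_{x,0},\psi}|\less|x|^{-E},\qquad|x|\ge1.
\end{equation}

By \eqref{local}, $P_0F$ is bounded. The second term in \eqref{expansion} is $O(|x|^{-n-\sigma})$. So we may assume that $R=|x|$ is large. With $v=S^*[\varphi(\cdot-x)]$, the difference in \eqref{expansion} equals $\sum_z\ip{u_z,\widetilde\chi^z(v-J^S_{x,0})}$.

Let $f=\varphi(\cdot-x)\,\eta(40(\cdot-x)/R)$. Every Schwartz norm of $\varphi(\cdot-x)-f$ decreases rapidly in $R$. Let $J$ be the Taylor polynomial of $K_S(x,\cdot)$ at $0$ of degree less than $r$. Expand $K_S$ in both variables at $(x,0)$, and use that $\varphi$ has integral $1$ and vanishing higher moments. This gives
$$|S^*f(z)-J(z)|\less\ip z^rR^{-n-\sigma-r},\qquad|z|\le R/8.$$
On the same ball, the H\"older seminorm of order $r$ of $S^*f-J$ is $O(R^{-n-\sigma-r})$. The terms of $J$ of degree $d$ have coefficients $O(R^{-n-\sigma-d})$, and $J-J^S_{x,0}$ contains only degrees $d\ge\nu+\rho$. Since $r>\nu+\rho$, we obtain
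$$\|\widetilde\chi^z(v-J^S_{x,0})\|_{H^{-\tau}}\less R^{-n-\sigma}(\ip z/R)^{\nu+\rho}=R^{-E}\ip z^{\nu+\rho},\qquad|z|\le R/10.$$
For $|z|>R/10$, the same bound holds for $\widetilde\chi^zJ^S_{x,0}$ alone, and $\|\widetilde\chi^zv\|_{H^{-\tau}}\less\ip{z-x}^{-n-\sigma}$ by \eqref{local}. So the left side of \eqref{expansion} is bounded by a constant times
$$R^{-E}\sum_{z\in\Lambda}\ip z^{-n-r+\rho}+\sum_{|z|>R/10}\ip z^{-N}\ip{z-x}^{-n-\sigma}\less R^{-E}+R^{-N+\max(-\sigma,0)}\log R.$$
This is $O(R^{-E})$, because $\rho<r-\max(\sigma,0)$. So \eqref{expansion} holds.

In particular, $P_0F$ tends to $0$ at infinity. As $E>0$, no other representative of $P_0ST\psi$ can be $O(\ip x^{-E})$. By \eqref{expansion}, $ST$ therefore has decay $E$ if and only if $|\ip{T^*J^S_{x,0},\psi}|\le C_\psi|x|^{-E}$ for $|x|\ge1$, uniformly over the rescalings. Undoing the rescaling gives the bound for the first term in \eqref{productcondition}.
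\end{proof}

Condition \eqref{productcondition} holds, in particular, if $T^*(x^\alpha)=0$ for $|\alpha|<\nu+\rho$ and $S(x^\alpha)=0$ for $|\alpha|<\sigma+\rho$. For operators of order zero, it takes the following form.

\begin{corollary}
Let $S,T\in CZO_0$. Then $ST\in CZO_0$ if and only if there is a $\rho>0$ such that, for every $\psi\in\S_\infty$,
$$|K_S(x,y)|\,|\ip{T^*1,\psi_{y,\ell}}|+|K_T(y,x)|\,|\ip{S1,\psi_{y,\ell}}|\le\frac{C_\psi\,\ell^\rho}{|x-y|^{n+\rho}}\qquad\text{for }0<\ell\le|x-y|.$$
If neither $|x|^nK_S(x,0)$ nor $|x|^nK_T(0,x)$ tends to $0$ as $|x|\to\infty$, then $ST\in CZO_0$ if and only if $S1=T^*1=0$.
\end{corollary}

\begin{proof}
The product is bounded on every $L^p$ with $1<p<\infty$, so only its kernel is in question. Apply Theorem \ref{t:product} with $\sigma=\nu=\tau=0$ and small $r$ and $\rho$. The two Taylor polynomials are then the constants $K_S(x,y)$ and $K_T(y,x)$. For the last assertion, take $y=0$ and $\ell=1$, multiply by $|x|^n$, and let $|x|\to\infty$.
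\end{proof}

\end{document}
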